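\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bfR}{\mathbf{R}}

\title{An Elementary Proof of the Untilting Theorem\\ for Line Bundles on Perfectoid Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dorfsman-Hopkins proved that for a perfectoid space $X$ the natural map $\theta:\Pic X^\flat\to\lim\Pic X$ is surjective with kernel $\bfR^1\lim\Gamma(X,\sO_X^*)$, and is bijective when $\Gamma(X,\sO_X)$ is perfectoid. We give a short proof in the same generality, working with cocycles in the analytic topology. The main step is that on an affinoid perfectoid, a $p$-th root of the trivial line bundle has a generator whose $p$-th power is close to $1$. This one fact yields both the surjectivity and the injectivity of $\theta$.
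\end{abstract}

\section{Introduction}

Scholze's tilting construction \cite{Sch12} turns a perfectoid space $X$ into a perfectoid space $X^\flat$ of characteristic $p$ with the same underlying topological space. The Picard group can change in the process, and Dorfsman-Hopkins \cite{DH} determined how. Writing $\lim$ for the inverse limit along $p$-th powers, one has $\sO_{X^\flat}^*\cong\lim\sO_X^*$, and hence a homomorphism
\[\theta:\Pic X^\flat\longrightarrow\lim\Pic X.\]
His theorem computes the kernel and image of $\theta$. The purpose of this note is to give a simpler proof.

An element of $\lim\Pic X$ is a sequence of classes of line bundles $\sL_n$ for which isomorphisms $\sL_{n+1}^{\otimes p}\cong\sL_n$ exist. We make these isomorphisms part of the data and call the result a \textit{tower}. The work is done in Section \ref{towerSection}, where we prove the following.

\begin{Proposition}\label{towerIntro}
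On an affinoid perfectoid space, integral or Tate, a tower is trivial as soon as $\sL_0$ is trivial.
\end{Proposition}

The trivial tower has automorphism sheaf $\sO_{X^\flat}^*$. Applied locally on $X$, the proposition therefore says that towers on $X$ are classified by $\Pic X^\flat$. Applied to the affinoid attached to $\Gamma(X,\sO_X)$, it says that nothing is lost by forgetting the isomorphisms. This is how we obtain the main result in Section \ref{mainSection}.

\begin{Theorem}[{\cite[Theorems 1.2 and 3.5]{DH}}]\label{main}
For every perfectoid space $X$ there is a natural exact sequence
\[0\longrightarrow\bfR^1\lim\Gamma(X,\sO_X^*)\longrightarrow\Pic X^\flat\xrightarrow{\ \theta\ }\lim\Pic X\longrightarrow0.\]
When the ring $\Gamma(X,\sO_X)$ is perfectoid, the first term vanishes and $\theta$ is an isomorphism.
\end{Theorem}

No base field or quasi-compactness is assumed, and both $X$ and $\Gamma(X,\sO_X)$ may be integral or Tate. In Section \ref{consequences} we deduce the criterion of \cite{DH} for the two Picard groups to agree. Our lemmas also verify this criterion directly in the following case.

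\begin{Corollary}\label{ringsIntro}
For every perfectoid Tate ring $R$ one has $\Pic R^\flat\cong\Pic R$.
\end{Corollary}

Over a perfectoid field this is \cite[Corollary 1.4]{DH}, where it is derived from a result that Bhatt and Scholze prove with prismatic cohomology \cite[Section 9]{BS}.

The map $\theta$ first appeared in \cite{DHproj}, under an ampleness hypothesis. The only proof of Theorem \ref{main} that we know in the literature is that of \cite{DH}, which credits Bhatt with many of its ideas. It shows that $\bfR^1\lim R^*=0$ by a study of derived limits of filtered groups in the integral case, and by the perfectoid approximation lemma in the Tate case. It then proves an acyclicity statement for limits of injective sheaves and compares two Grothendieck spectral sequences. One step also relies on a comparison of topologies (see Remark \ref{comparison}). Proposition \ref{towerIntro} replaces all of this. Its proof uses the surjectivity of Frobenius and, in the Tate case, the almost acyclicity of the additive sheaf $\sO^+$. The latter is not quoted in \cite{DH}, but it is part of the foundational theorem that constructs the structure sheaf of a perfectoid space.

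\subsection{Acknowledgments}
The individual devices used below have precedents. Lemma \ref{cocycles} is a standard successive approximation, and close relatives appear in \cite[Section 3]{DHproj}, \cite[Section 2.3]{Heu21} and \cite[Section 4]{Heu26}. The local step of Lemma \ref{tateRoot} is a quantitative analytic counterpart of Heuer's observation that units modulo principal units form a uniquely $p$-divisible \'etale sheaf \cite[Lemma 2.16]{Heu22}. The infinite product in Proposition \ref{towers} adapts Fontaine's construction of the map $\sharp$ (see \cite[Lemma 3.4]{Sch12}). The formal argument of Section \ref{mainSection} is the usual description of the Milnor sequence in degree one by torsors.

\section{Towers of Line Bundles over Perfectoid Rings}\label{towerSection}

Line bundles are always locally trivial for open covers, and $\Pic=\HH^1(-,\sO^*)$. Given an isomorphism $\phi:\sL^{\otimes p}\to\sL'$ and a section $s$ of $\sL$, we abbreviate $\phi(s^{\otimes p})$ to $s^p$.

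\begin{Definition}
A \textit{tower} is a sequence of line bundles $(\sL_n)_{n\ge0}$ together with isomorphisms $\phi_n:\sL_{n+1}^{\otimes p}\to\sL_n$. An isomorphism of towers is a sequence of isomorphisms compatible with the $\phi_n$. The \textit{trivial tower} has $\sL_n=\sO$, with $\phi_n$ given by multiplication. Thus a tower is isomorphic to the trivial one exactly when the $\sL_n$ have global generators $t_n$ with $t_{n+1}^p=t_n$.
\end{Definition}

We first produce generators that satisfy this equation approximately, beginning with the integral case.

\begin{Definition}[Integral Charts]\label{integralChart}
An \textit{integral chart} is a formal scheme $U=\Spf R$, where $R$ is complete for the $\varpi$-adic topology for some $\varpi$ dividing $p$, and Frobenius is surjective on $R/\varpi$. In this case we put $R^+=R$.
\end{Definition}

Integral perfectoid rings have these properties by definition \cite[Definition 3.5]{BMS}. The properties pass to the completion of $R[1/g]$, so the basic open subsets of an integral chart are integral charts. Line bundles on $\Spf R$ are the same as invertible $R$-modules.

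\begin{Lemma}\label{integralRoot}
Let $\sL$ be a line bundle on an integral chart, with an isomorphism $\sL^{\otimes p}\to\sO$. Then $\sL$ has a generator $s$ with $s^p\in1+\varpi R^+$.
\end{Lemma}

\begin{proof}
Let $e_1,\dots,e_r$ generate the module $\sL$. Then the $e_i^p$ generate the unit ideal, say $\sum a_ie_i^p=1$. Choose $b_i\in R$ with $b_i^p\equiv a_i\bmod\varpi$, and put $s=\sum b_ie_i$. The tensor algebra of an invertible module is commutative, so the binomial theorem gives $s^p\equiv\sum b_i^pe_i^p\equiv1\bmod\varpi$. In particular $s^p$ is a unit, so $s$ is a generator.
\end{proof}

We turn to the Tate case. A complete Tate ring $R$ is perfectoid if $R^\circ$ is bounded and integral perfectoid. Every ring of integral elements $R^+\subseteq R$ is then integral perfectoid \cite[Lemma 3.20]{BMS}. In particular Frobenius is surjective on $R^+/p$, and $R^+$ is $\pi$-adically complete for any pseudouniformizer $\pi$. Moreover, some pseudouniformizer dividing $p$ in $R^+$ has a compatible system of $p$-power roots \cite[Lemma 3.10]{Sch17}. Its $p^3$-th root can serve as $\varpi$ in the next definition.

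\begin{Definition}[Tate Charts]
A \textit{Tate chart} is an affinoid $U=\Spa(R,R^+)$ with $R$ a perfectoid Tate ring. We equip it with a pseudouniformizer $\varpi$ that has compatible $p$-power roots and satisfies $p\in\varpi^{4p}R^+$.
\end{Definition}

We use the following part of the foundations of perfectoid spaces.

\begin{Theorem}[Scholze, Kedlaya--Liu]\label{foundations}
Let $U=\Spa(R,R^+)$ be a Tate chart.
\begin{enumerate}
\item[(1)] $\sO$ and $\sO^+$ are sheaves with global sections $R$ and $R^+$, and every rational subset of $U$ is a Tate chart (with the same $\varpi$).
\item[(2)] Let $C^\bullet$ be the \v{C}ech complex of $\sO^+$ for a finite rational cover of $U$. For $q\ge1$, the module $\HH^q(C^\bullet)$ is killed by every pseudouniformizer of $R$.
\end{enumerate}
\end{Theorem}

See \cite[Theorem 6.3 and Proposition 6.14]{Sch12} over a field, and \cite[Theorems 3.18 and 3.24]{Sch17} in general. The last reference states (2) for sheaf cohomology. The \v{C}ech form follows by Leray's theorem, since finite intersections of rational subsets are rational.

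We need a multiplicative form of (2). Write $d$ and $\delta$ for the additive and multiplicative \v{C}ech differentials. Only the case $q=1$, $\pi=\varpi$ is used for the main theorem.

\begin{Lemma}\label{cocycles}
Let $C^\bullet$ be as above, let $\pi\in R$ be a pseudouniformizer with a $p$-th root, and let $q\ge1$. Every multiplicative cocycle in $1+\pi^3C^q$ equals $\delta h$ for some $h\in1+\pi^2C^{q-1}$.
\end{Lemma}

\begin{proof}
The terms of $C^\bullet$ are $\pi$-adically complete and have no $\pi$-torsion. In the exact sequence $\HH^q(C^\bullet)\to\HH^q(C^\bullet/\pi^2)\to\HH^{q+1}(C^\bullet)$ the outer terms are killed by $\pi^{1/p}$, so the middle term is killed by $\pi$. Note also that $\delta(1+\pi^ma)\equiv1+\pi^m\,da\bmod\pi^{2m}$ for any cochain $a$ and any $m\ge1$.

Let $g=1+\pi^na$ be a cocycle with $n\ge3$. This congruence shows that $da\equiv0\bmod\pi^2$, so $\pi a\equiv dc\bmod\pi^2$ for some $c\in C^{q-1}$. Put $h_n=1+\pi^{n-1}c$. Since $2n-2\ge n+1$, we have
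\[\delta h_n\equiv1+\pi^{n-1}dc\equiv g\mod\pi^{n+1}.\]
Hence $g/\delta h_n$ is a cocycle in $1+\pi^{n+1}C^q$. Repeat this step, starting from $n=3$, and let $h$ be the convergent product $\prod_{n\ge3}h_n$.
\end{proof}

We also record that for a pseudouniformizer $\pi$ with $p\in\pi^pR^+$ and a local section $u$ of $\sO$,
\begin{equation}\label{roots}
u^p\in1+\pi^p\sO^+\quad\Longrightarrow\quad u\in1+\pi\sO^+.
\end{equation}
Indeed, $u$ lies in $\sO^+$, so $(u-1)^p\equiv u^p-1\bmod p\sO^+$. Thus $|u-1|^p\le|\pi|^p$ at every point.

\begin{Lemma}\label{tateRoot}
Let $\sL$ be a line bundle on a Tate chart $U$, with an isomorphism $\sL^{\otimes p}\to\sO$. Then $\sL$ has a generator $s$ with $s^p\in1+\varpi R^+$.
\end{Lemma}

\begin{proof}
We first work near a point $x\in U$. Take a local generator $e$ and consider the unit $f=e^p$. After multiplying $e$ by an integer power of $\varpi$, we may assume that $|\varpi(x)|^p\le|f(x)|\le1$. These inequalities persist on a rational neighborhood $\Spa(A,A^+)$ of $x$, so that $f$ and $\varpi^p/f$ lie in $A^+$. Since Frobenius is surjective on $A^+/p$, there are $b,c\in A^+$ with $b^p=f+pc$. Then
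\[\frac{b^p}{f}=1+c\cdot\frac{p}{\varpi^p}\cdot\frac{\varpi^p}{f}\]
belongs to the group $1+\varpi^{3p}A^+$. So $b$ is a unit of $A$, and $e/b$ is a local generator whose $p$-th power belongs to this group.

By quasi-compactness we obtain a finite rational cover $(V_i)$ of $U$ and generators $e_i$ of $\sL|_{V_i}$ with $e_i^p\in1+\varpi^{3p}\sO^+(V_i)$. By (\ref{roots}) the cocycle $(e_j/e_i)$ lies in $1+\varpi^3C^1$. Lemma \ref{cocycles} gives $h_i\in1+\varpi^2\sO^+(V_i)$ with $e_j/e_i=h_j/h_i$. The sections $e_i/h_i$ therefore glue to a generator $s$. The function $(s^p-1)/\varpi$ lies in $\sO^+(V_i)$ for every $i$, hence in $R^+$.
\end{proof}

An infinite product now corrects the errors, in both cases at once.

\begin{Proposition}\label{towers}
On an integral or Tate chart, a tower $(\sL_n)$ with $\sL_0\cong\sO$ is trivial.
\end{Proposition}

\begin{proof}
Choose a generator $s_0$ of $\sL_0$. A generator $s_n$ of $\sL_n$ identifies $\sL_{n+1}^{\otimes p}$ with $\sO$. So Lemma \ref{integralRoot} or Lemma \ref{tateRoot} inductively provides generators $s_n$ with
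\[s_{n+1}^p=u_ns_n,\qquad u_n\in1+\varpi R^+.\]
Since $\varpi$ divides $p$, the $p$-th power map sends $1+\varpi^mR^+$ into $1+\varpi^{m+1}R^+$ for $m\ge1$. The products
\[v_n=u_n\,u_{n+1}^{p}\,u_{n+2}^{p^2}\cdots\]
therefore converge in $1+\varpi R^+$, and $v_n=u_nv_{n+1}^p$. The generators $t_n=v_ns_n$ satisfy $t_{n+1}^p=v_{n+1}^pu_ns_n=t_n$.
\end{proof}

\section{Untilting Line Bundles via Towers}\label{mainSection}

As in \cite[Definition 3.1]{DH}, a perfectoid space $X$ is locally the spectrum of a perfectoid ring, which may be Tate or integral. We identify the topological spaces of $X$ and $X^\flat$. By construction of the tilt, $\sO_{X^\flat}=\lim\sO_X$ as sheaves of multiplicative monoids, so that
\begin{equation}\label{units}
\sO_{X^\flat}^*=\lim\sO_X^*.
\end{equation}
The map $\theta$ is obtained by applying $\HH^1(X,-)$ to the projections $\sO_{X^\flat}^*\to\sO_X^*$. It is compatible with pullback because these projections are.

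\begin{Remark}\label{formalVsAdic}
In the integral case \cite{DH} does not distinguish $\Spf R$ from $\Spa(R,R)$, and the choice does not matter here either. Under the specialization map $\Spa(R,R)\to\Spf R$, the preimage of the basic open set $D(g)$ is $\{|g|=1\}$, which has the same ring of functions. If a rational subset $\{|f_i|\le|g|\ne0\}$ contains the trivial valuation with support $\mathfrak p\in\Spf R$, then $\mathfrak p\in D(g)$ and the subset contains $\{|g|=1\}$. So every open cover of $\Spa(R,R)$ is refined by the preimage of an open cover of $\Spf R$. Pullback therefore identifies line bundles, and hence towers, on the two spaces.
\end{Remark}

Recall that for a multiplicative abelian group $G$, the group $\bfR^1\lim G$ is the quotient of $\prod_{n\ge0}G$ by the sequences of the form $(v_n/v_{n+1}^p)_n$.

\begin{proof}[Proof of Theorem \ref{main}]
Given a tower on $X$, cover $X$ by charts on which $\sL_0$ is trivial. By Proposition \ref{towers} the whole tower is trivial on these charts. Thus every tower is locally trivial. Towers glue, and by (\ref{units}) the automorphism sheaf of the trivial tower is $\sO_{X^\flat}^*$. Taking transition functions therefore gives an isomorphism of groups
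\[\{\text{towers on }X\}/\!\cong\ \xrightarrow{\ \sim\ }\ \HH^1(X,\sO_{X^\flat}^*)=\Pic X^\flat,\]
where towers are multiplied by tensor product. The $n$-th component of the transition cocycle of a tower is a transition cocycle of $\sL_n$. So $\theta$ is the map that forgets the $\phi_n$. It is surjective, because for an element of $\lim\Pic X$ one can simply choose isomorphisms $\phi_n$.

The kernel of $\theta$ consists of the towers in which every $\sL_n$ is trivial. Put $G=\Gamma(X,\sO_X^*)$. For $u\in\prod_{n\ge0}G$, let $T(u)$ be the tower with $\sL_n=\sO e_n$ and $e_{n+1}^p=u_ne_n$. Then $u\mapsto T(u)$ is a homomorphism onto $\ker\theta$. The tower $T(u)$ is trivial exactly when there are $v_n\in G$ with $(v_{n+1}e_{n+1})^p=v_ne_n$, that is, with
\begin{equation}\label{coboundary}
u_n=v_n/v_{n+1}^p\quad\text{for all }n.
\end{equation}
Hence $\ker\theta\cong\bfR^1\lim G$, naturally in $X$. This proves the exact sequence.

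Finally, suppose that $R=\Gamma(X,\sO_X)$ is perfectoid. Then $G=R^*$ is also the group of global units on the chart $\Spa(R,R^\circ)$ or $\Spf R$. On that chart every $T(u)$ is trivial by Proposition \ref{towers}. So (\ref{coboundary}) is always solvable, and $\ker\theta=0$.
\end{proof}

\begin{Remark}\label{comparison}
In \cite{DH}, the role of local triviality is played by the vanishing of the sheaf $\bfR^1\lim\sO_X^*$. This is the sheafification of $U\mapsto\HH^1(U,\bfR\lim\sO_X^*)$, a group that is an extension of $\lim\Pic U$ by $\bfR^1\lim\sO_X(U)^*$. The proof of \cite[Theorem 3.5]{DH} considers only the second of these. The first does vanish pro-\'etale locally, and one can then return to analytic line bundles by the descent theorem of Kedlaya and Liu \cite[Theorem 3.5.8]{KL16} quoted there. In the analytic topology an argument is needed, since neighborhoods trivializing $\sL_n$ might shrink as $n$ grows. Proposition \ref{towers} handles both groups without changing the topology.
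\end{Remark}

\section{Consequences}\label{consequences}

\subsection{Comparing the Two Picard Groups}
Let $\theta_0:\Pic X^\flat\to\Pic X$ be the map that sends a tower to $\sL_0$. We recover \cite[Corollary 1.3]{DH}.

\begin{Corollary}\label{criterion}
Suppose that $\Gamma(X,\sO_X)$ is perfectoid. The kernel of $\theta_0$ is the Tate module $T_p\Pic X$, and its image is the largest $p$-divisible subgroup of $\Pic X$. It is bijective exactly when $\Pic X$ is uniquely $p$-divisible.
\end{Corollary}

\begin{proof}
Theorem \ref{main} identifies $\theta_0$ with the projection $\lim P\to P$ for $P=\Pic X$. The kernel of this projection is $T_pP$ by definition, and its image contains every $p$-divisible subgroup. The group $\lim P$ is uniquely $p$-divisible, since the shift is inverse to $p$. So the image is $p$-divisible, and bijectivity forces $P$ to be uniquely $p$-divisible. The converse is immediate.
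\end{proof}

\subsection{Picard Groups of Perfectoid Tate Rings}
The case $q=2$ of Lemma \ref{cocycles} shows that this criterion holds on every Tate chart.

\begin{Proposition}\label{divisible}
The Picard group of a Tate chart $U$ is uniquely $p$-divisible.
\end{Proposition}

\begin{proof}
By Lemma \ref{tateRoot} it has no $p$-torsion. Represent a class in $\Pic U$ by a cocycle $g=(g_{ij})$ on a finite rational cover $(V_i)$. Apply Lemma \ref{tateRoot} on $V_i\cap V_j$ to the trivial bundle, with the isomorphism $\sO^{\otimes p}\to\sO$ given by $g_{ij}^{-1}$. This yields a cochain of units $h$ with $h^p/g\in1+\varpi C^1$, so that $(\delta h)^p\in1+\varpi C^2$.

Put $\pi=\varpi^{1/p^3}$. By (\ref{roots}) we have $\delta h\in1+\varpi^{1/p}C^2\subseteq1+\pi^3C^2$, so Lemma \ref{cocycles} gives $k\in1+\pi^2C^1$ with $\delta k=\delta h$. Thus $h/k$ is a cocycle. The cocycle $(h/k)^p/g$ lies in $1+\pi^3C^1$, so it is a coboundary by Lemma \ref{cocycles} again. The class of $g$ is therefore a $p$-th power.
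\end{proof}

Line bundles on a sheafy Tate affinoid $\Spa(R,R^+)$ are equivalent to invertible $R$-modules \cite[Theorem 8.2.22]{KL15}. Corollary \ref{ringsIntro} thus follows by applying Proposition \ref{divisible} and Corollary \ref{criterion} to $\Spa(R,R^\circ)$.

\end{document}
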